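\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\begin{document}
\title{Worldline Green Functions for Arbitrary Feynman Diagrams\\ in a Constant Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the worldline Green function and vacuum determinant in a constant electromagnetic field for any graph and any conserved flow of charge through it. Both are given by a nonsymmetric deformation of the period matrix. All zeros of the determinant lie at real electric field, and they obey sharp bounds that are saturated by the circle. It follows that the weak-field coefficients of every convergent scalar vacuum diagram with massive charged lines grow at the one-loop rate, and that its imaginary part has the Schwinger exponent, at any loop order.
\end{abstract}
\maketitle

\section{I. Introduction}

The proper-time description of charged particles goes back to Feynman \cite{Feynman} and Schwinger \cite{Schwinger}. After the work of Bern and Kosower \cite{BK} and Strassler \cite{Strassler}, it became a method of calculation in which a whole class of diagrams is fixed by a Green function and a determinant on the worldline. Schmidt and Schubert \cite{SS} and Roland and Sato \cite{RS} found these for a loop with inserted propagators. Dai and Siegel \cite{DS} then solved the problem on every graph, by turning it into an electric circuit. Tourkine \cite{Tourkine} later derived their formula from the degeneration of the string Green function. These results are for vanishing background field.

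Much of the practical use of the method is in constant fields \cite{Schubert,Banda}. The one-loop Green function for a general constant field is due to Shaisultanov \cite{Shaisultanov}. Reuter, Schmidt and Schubert \cite{RSS} gave the multiloop version for one charged loop with neutral propagators inserted, and the open charged line is treated in \cite{Ahmad}. To our knowledge this is as far as the constant-field Green function has been taken. It does not cover general graphs, in particular those with vertices at which the charge divides.

Related determinants have appeared in two other settings. Magnea, Playle, Russo and Sciuto \cite{MRS,MPRS} wrote planar vacuum amplitudes of charged open strings in terms of a twisted period matrix, and worked out the field theory limit at two loops. Parametric representations with magnetic or Mehler propagators are also known for noncommutative theories with Moyal vertices \cite{RT,KRV}.

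In an electric field the zeros of the determinant are responsible for pair creation, and for the divergence of the weak-field expansion. This connection has been analyzed in detail at one and two loops \cite{DunneSchubert,DunneHarris}. For higher orders in QED there are semiclassical arguments and conjectures \cite{AAM,LR,Huet}. A treatment of arbitrary diagrams requires control of the zeros on an arbitrary graph.

In this paper we solve both problems. Section II sets up the path integral, and Section III finds the circuit that replaces the one of \cite{DS}. In Sections IV and V we show that the Green function and determinant of any $L$-loop graph are
\[
G(\tau,\tau')=s(\tau,\tau')-\mathbf v(\tau)^{\rm T}\,\Omega^{-1}\,\mathbf w(\tau'),
\qquad U=e^{-\Phi/2}\det\Omega ,
\]
where $\Omega$ is $L\times L$, and $s$, $\mathbf v$, $\mathbf w$, $\Omega$ all come from one elementary integral along a tree. In Section VI we locate the zeros of $U$ and prove a sharp bound on their inverse power sums. This is used in Section VII to find the exact rate of growth of the weak-field coefficients, and the exponent of the imaginary part, for every convergent scalar vacuum diagram with massive charged lines. The rules are collected in Section VIII and illustrated at one, two and three loops in Section IX. We conclude in Section X.

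\section{II. First-quantization}

Let M be a connected graph. Each edge $a$ has a direction, a length $T_a>0$, a mass $m_a$ and a real charge $q_a$. Reversing the direction changes the sign of $q_a$. Neutral external lines are inserted as vertex operators $e^{ik\cdot X}$. A charged external line is treated as an edge that ends on a ``pinned'' vertex, one whose position is not integrated over. If the diagram has no such line, we pin one arbitrary vertex, and the final integral over its position gives momentum conservation. The other vertices are called free. At each of them charge is conserved:
\begin{equation}\label{cons}
\sum_{a\ {\rm in}}q_a=\sum_{a\ {\rm out}}q_a .
\end{equation}

When speaking of trees and cycles, we identify all pinned vertices to a single root $o$. Summing (\ref{cons}) over the free vertices shows that it then holds at $o$ too. The number of loops $L$ is the number of edges minus the number of free vertices.

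We work in $D$ Euclidean dimensions with $A=-\frac12FX$. The gauge-fixed action is
\begin{equation}\label{action}
S=\frac12\sum_a\int_0^{T_a}d\tau\left(\dot X\cdot\dot X+X\cdot b_a\dot X+m_a^2\right),
\qquad b_a=q_af,\quad f=iF .
\end{equation}
Every matrix below is a function of $f$, so we can calculate as if $f$ were a number and substitute the matrix at the end. A magnetic field gives eigenvalues $f=\pm B$. An electric field is reached by continuing to $f=\pm iE$. Define
\begin{equation}\label{rg}
r_a=\frac{\sinh(b_aT_a/2)}{b_a/2},\qquad
g_a=\frac{b_a}2\coth\frac{b_aT_a}2,\qquad
g_a^\pm=g_a\pm\frac{b_a}2=\frac{e^{\pm b_aT_a/2}}{r_a},
\end{equation}
with the obvious limits at $b_a=0$.

The solution of $\ddot X=b\dot X$ that runs from $x$ to $y$ along an edge has
\begin{equation}\label{ends}
\dot X(0)=g^-(y-x),\qquad \dot X(T)=g^+(y-x).
\end{equation}
Apart from the mass term, its action is $\frac12[X\cdot\dot X]_0^T$. The path integral on the edge is Schwinger's kernel \cite{Schwinger},
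\begin{equation}\label{kernel}
K=(2\pi)^{-D/2}(\det r)^{-1/2}
\exp\left[-\tfrac12(y-x)\cdot g(y-x)-\tfrac12x\cdot by-\tfrac12m^2T\right].
\end{equation}
The path integral on M is defined by multiplying these kernels and integrating over the free vertices. A point carrying a vertex operator is counted as a free vertex of valence two. The integral converges for real $F$, since $g$ is then real and positive definite while $b$ is imaginary.

By (\ref{ends}) the total exponent, without the masses, is $-\frac12\sum_vx_v\cdot(\Delta x)_v$, where
\begin{equation}\label{Delta}
(\Delta u)_v=\sum_{a\ {\rm in}}g_a^+\,(u_v-u_{t(a)})+\sum_{a\ {\rm out}}g_a^-\,(u_v-u_{h(a)}).
\end{equation}
Here $t(a)$ and $h(a)$ are the tail and head of $a$. From now on $\Delta$ means this matrix restricted to the free vertices. By (\ref{cons}), its diagonal entries are sums of the even functions $g_a$, so
\begin{equation}\label{transpose}
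\Delta(-f)=\Delta(f)^{\rm T}.
\end{equation}
Since $f^{\rm T}=-f$, the matrix is symmetric when the Lorentz indices are included. The Gaussian integral therefore gives the integrand
\begin{equation}\label{master}
\mathscr I=\frac{e^{-\frac12\sum_am_a^2T_a}}{(2\pi)^{DL/2}\sqrt{\det U}}\,
\exp\Big[-S_{\rm cl}+i\sum_ik_i\cdot X_{\rm cl}(\tau_i)-\frac12\sum_{i,j}k_i\cdot G(\tau_i,\tau_j)k_j\Big],
\end{equation}
where $\det U$ is a Lorentz determinant and
\begin{equation}\label{UG}
U=\Big(\prod_ar_a\Big)\det\Delta,\qquad G=\Delta^{-1}.
\end{equation}
In (\ref{master}), $X_{\rm cl}$ is the classical solution with the given pinned positions, and $S_{\rm cl}$ is its action without the masses. With only one pinned vertex, $X_{\rm cl}$ is constant and $S_{\rm cl}=0$. The amplitude is the integral of $\mathscr I$ over the $T_a$ and $\tau_i$, with the same moduli and symmetry factors as at zero field.

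Equation (\ref{UG}) is not yet a worldline formula, because the size of $\Delta$ and its entries depend on the number and ordering of the insertions. We want expressions that depend only on the underlying graph.

\section{III. Green function}

Extend a set of vertex values $u_v$ to the edges by solving $\ddot u=b\dot u$. By (\ref{ends}),
\[
(\Delta u)_v=\sum_{a\ {\rm in}}\dot u-\sum_{a\ {\rm out}}\dot u .
\]
Thus $u=G(\,\cdot\,,\tau')$ is the solution of
\begin{equation}\label{ode}
-\ddot u+b\dot u=\delta(\tau-\tau')
\end{equation}
that is continuous, vanishes at $o$, and has $\dot u$ conserved at the free vertices. (If $\tau'$ is a vertex, the source is placed in the conservation law there.)

At zero field $u$ is a voltage and $\dot u$ a current. The current is constant along each edge, which is why the solution can be expanded in loop currents \cite{DS}. In a field $\dot u$ varies as $e^{b\tau}$, and this expansion fails. Consider instead
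\begin{equation}\label{J}
J=\dot u-bu .
\end{equation}
Equation (\ref{ode}) says that $J$ is constant along each edge, except for a unit drop at $\tau'$. At a free vertex $u$ has a single value, so (\ref{cons}) implies that $bu$ is conserved. Hence $J$ is conserved exactly when $\dot u$ is. We thus recover Kirchhoff's current law in its usual form, with no dependence on the field.

The field now enters only through Ohm's law. Integrating (\ref{J}) along an edge without a source gives
\begin{equation}\label{ohm}
u_{h(a)}=e^{b_aT_a}u_{t(a)}+R_aJ_a,\qquad R_a=\frac{e^{b_aT_a}-1}{b_a}=e^{b_aT_a/2}r_a .
\end{equation}
Each edge acts as a resistor combined with a voltage amplifier. This is the Scharfetter--Gummel relation for a current with drift \cite{SG}. Networks of such elements have been used by Bal\'azs and Folly to describe irreversible Markov chains \cite{BF}.

\section{IV. Solving the circuit}

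The circuit is solved in the following steps.

(1) Choose a spanning tree and direct its edges away from $o$. Direct the $L$ remaining edges (chords) arbitrarily. Adjust the signs of the $q_a$ accordingly.

(2) Detach each chord $i$ at its head. Call the loose end $i^+$, and the vertex from which it was detached $i^-$. The graph is now a tree, and each point $\tau$ is joined to the root by a unique path $[o,\tau]$. Let $\chi_\tau$ be 1 on this path and 0 elsewhere. The loop currents
\[
\omega_j=\chi_{j^+}-\chi_{j^-}
\]
form a basis of the conserved currents on M, since $\omega_j$ is 1 on chord $j$ and 0 on the other chords.

(3) Define
\begin{equation}\label{s}
\phi(\tau)=\int_{[o,\tau]}b\,d\sigma,\qquad
s(\tau,\tau')=\int_{[o,\tau]\cap[o,\tau']}e^{\phi(\tau)-\phi(\sigma)}\,d\sigma .
\end{equation}
As a function of $\tau$, $s$ is the solution on the tree of $\dot u-bu=\chi_{\tau'}$ with $u(o)=0$.

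(4) Take the jumps of $s$ across the cuts, in one or both arguments:
\begin{equation}\label{vwO}
\begin{aligned}
v_j(\tau)&=s(\tau,j^+)-s(\tau,j^-),\\
w_i(\tau')&=s(i^+,\tau')-s(i^-,\tau'),\\
\Omega_{ij}&=v_j(i^+)-v_j(i^-).
\end{aligned}
\end{equation}
Then $v_j$ is the voltage produced on the tree by the current $\omega_j$, and $\Omega_{ij}$ is its mismatch at cut $i$.

(5) The most general current with the required source is $J=\chi_{\tau'}-\sum_jc_j\omega_j$. Its voltage is $u=s(\,\cdot\,,\tau')-\sum_jc_jv_j$. All conditions of Section III hold provided $u$ is continuous at the cuts, that is, provided $\mathbf w(\tau')=\Omega\mathbf c$. Therefore
\begin{equation}\label{G}
G(\tau,\tau')=s(\tau,\tau')-\mathbf v(\tau)^{\rm T}\,\Omega^{-1}\,\mathbf w(\tau').
\end{equation}

The same argument without a source shows that $\mathbf c\mapsto\sum_jc_jv_j$ maps the kernel of $\Omega$ one-to-one onto the solutions of the homogeneous problem. We will see below that $\Omega$ is invertible for every real $f$. Inserting vertex operators changes none of the quantities (\ref{s}) and (\ref{vwO}). By (\ref{transpose}), $G$ obeys the reciprocity relation
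\[
G(\tau,\tau';f)=G(\tau',\tau;-f).
\]

The classical solution follows in the same way. Let $x(\tau)$ be the position of the pinned vertex at which the path $[o,\tau]$ begins. The function $e^{\phi(\tau)}x(\tau)$ has the right pinned values and carries no current $J$. Removing its jumps gives
\begin{equation}\label{Xcl}
X_{\rm cl}(\tau)=e^{\phi(\tau)}x(\tau)-\mathbf v(\tau)^{\rm T}\Omega^{-1}\mathbf d,\qquad
d_i=e^{\phi(i^+)}x(i^+)-e^{\phi(i^-)}x(i^-).
\end{equation}
Then $S_{\rm cl}=\frac12\sum_a[X_{\rm cl}\cdot\dot X_{\rm cl}]_0^{T_a}$, in which only the pinned ends survive.

At $f=0$, $s(\tau,\tau')$ is the length of the overlap of two paths, $\mathbf w=\mathbf v$, and $\Omega$ is the symmetric period matrix of \cite{DS}. If $\ell$ is the distance between $\tau$ and $\tau'$ on the tree and $\mathbf v_0=\mathbf v(\tau)-\mathbf v(\tau')$, then (\ref{G}) gives
\[
G(\tau,\tau')-\tfrac12G(\tau,\tau)-\tfrac12G(\tau',\tau')
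=-\tfrac12\ell+\tfrac12\mathbf v_0^{\rm T}\Omega^{-1}\mathbf v_0 .
\]
This is the formula of Dai and Siegel.

\section{V. Vacuum bubble}

It remains to express $U$ in terms of $\Omega$. Write Ohm's law (\ref{ohm}) and the current law as one linear system for the edge currents and the voltages at the free vertices. Its matrix is
\[
\mathcal M=\begin{pmatrix}\mathcal R&-\mathcal D\\ \mathcal B&0\end{pmatrix},
\]
where $\mathcal R={\rm diag}(R_a)$, $(\mathcal Du)_a=u_{h(a)}-e^{b_aT_a}u_{t(a)}$, and $(\mathcal BJ)_v$ is the net current into $v$. We evaluate $\det\mathcal M$ in two ways, for $f$ generic. The result extends to all $f$ by continuity.

(1) Eliminate all currents. By (\ref{J}) and (\ref{cons}), $\mathcal B\mathcal R^{-1}\mathcal D=\Delta$. Hence
\[
\det\mathcal M=\Big(\prod_aR_a\Big)\det\Delta=e^{\Phi/2}U,\qquad \Phi=\sum_ab_aT_a .
\]

(2) Eliminate the voltages and the currents on the tree edges. Label each tree edge by its head. The restrictions of $\mathcal B$ and $\mathcal D$ to the tree are then triangular with unit diagonal, so the eliminated block has determinant 1. The elimination sets $J=\sum_jJ_j\omega_j$ and $u=\sum_jJ_jv_j$, where $J_j$ are the chord currents. The remaining equation for chord $i$ reads
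\[
R_iJ_i+e^{b_iT_i}u_{t(i)}-u_{h(i)}=u(i^+)-u(i^-)=\sum_j\Omega_{ij}J_j .
\]
Hence $\det\mathcal M=\det\Omega$.

Comparing the two, we have
\begin{equation}\label{U}
U=e^{-\Phi/2}\det\Omega ,
\end{equation}
with the edge directions of Section IV understood in $\Phi$. In particular $U$ is unchanged by inserting vertex operators. It is an entire function of $f$, and it is even by (\ref{transpose}).

There is also a form that requires no choice of tree. We use the directed matrix-tree theorem \cite{Chaiken}. Suppose $(\Delta u)_v=\sum_yc_{vy}(u_v-u_y)$ with $u_o=0$. Give a rooted spanning forest the weight $\prod c_{vy}$, where $v$ runs over the vertices other than the roots and $y$ is the next vertex toward the root. Then $\det\Delta$ is the total weight of the spanning trees rooted at $o$. Also, $(\det\Delta)(\Delta^{-1})_{xy}$ is the total weight of the forests with two roots $o$ and $y$ in which $x$ is connected to $y$. Applying this to (\ref{Delta}) and using (\ref{rg}),
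\begin{align}
U&=\sum_{\mathcal T}\ \prod_{a\notin\mathcal T}r_a\prod_{a\in\mathcal T}e^{\epsilon_ab_aT_a/2},\label{tree}\\
U\,G(x,y)&=\sum_{\mathcal F}\ \prod_{a\notin\mathcal F}r_a\prod_{a\in\mathcal F}e^{\epsilon_ab_aT_a/2}.\label{forest}
\end{align}
Here $\mathcal T$ and $\mathcal F$ run over the trees and forests just described. The sign $\epsilon_a$ is $+1$ if $a$ points away from the root of its component, and $-1$ otherwise. (A tree expansion of the same kind, for the invariant measure of a diffusion on a graph, appears in \cite{ACG}.) These formulas extend the Symanzik polynomials to a constant field. For real $f$ every term is positive, so $U>0$ and $\Omega$ is invertible.

\section{VI. Zeros of the determinant}

In this section $f$ is a complex number, and at least one edge is charged. Direct the edges so that $q_a\ge0$, and define
\[
\Lambda=\sum_aq_aT_a,\qquad \Lambda_*=\max_C\Lambda_C,\qquad \Lambda_C=\sum_{a\in C}q_aT_a ,
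\]
where $C$ runs over the simple directed cycles of charged edges. Clearly $\Lambda_*\le\Lambda$. We will prove three statements.

(A) For complex $T_a$, $U\ne0$ if $f$ is real and all ${\rm Re}\,T_a>0$. Also $U\neq0$ if the numbers ${\rm Re}(fT_a)$ are all positive or all negative.

(B) For positive $T_a$ there are real numbers $0<E_1\le E_2\le\cdots$ such that
\begin{equation}\label{product}
U(f)=U(0)\prod_n\left(1+\frac{f^2}{E_n^2}\right).
\end{equation}

(C) For every $p>1$,
\begin{equation}\label{sumrule}
\sum_n\frac1{E_n^p}\le\zeta(p)\,\frac{\Lambda\,\Lambda_*^{p-1}}{(2\pi)^p},
\end{equation}
and the first zero satisfies
\begin{equation}\label{first}
\frac{2\pi}{\Lambda_*}\le E_1\le\frac{2\pi}{\max_aq_aT_a}.
\end{equation}
On the circle $E_n=2\pi n/\Lambda$, and (\ref{sumrule}) is an equality for every $p$.

To prove (A), take a nonzero complex vector $u$ with $u_o=0$. From (\ref{Delta}) and (\ref{cons}),
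\begin{equation}\label{form}
u^\dagger\Delta u=\sum_ag_a\,|u_{h(a)}-u_{t(a)}|^2+i\sum_ab_a\,{\rm Im}\,(\bar u_{t(a)}u_{h(a)}).
\end{equation}
If $f$ is real and ${\rm Re}\,T_a>0$, then $r_a\ne0$ and ${\rm Re}\,g_a>0$. So (\ref{form}) has positive real part, and $U\ne0$. The second part of (A) follows from evenness and the scaling law
\begin{equation}\label{scaling}
U(\lambda T,f/\lambda)=\lambda^LU(T,f),
\end{equation}
which is evident in (\ref{tree}). At $f=0$, (A) is the familiar half-plane property of the Kirchhoff polynomial \cite{COSW}. It shows that if all $T_a$ lie in the open first quadrant, or all in the fourth, there is no zero for any combination of electric and magnetic fields.

For (B), note that by (A) all zeros in $f$ are imaginary. By (\ref{tree}), $U$ is an entire function of $f^2$ of order at most $\frac12$. Hadamard's factorization theorem then gives (\ref{product}).

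The proof of (\ref{sumrule}) takes three steps.

(1) We associate one normal mode with each $E_n$. For continuous functions on M that vanish at $o$, define
\[
\langle\psi,u\rangle=\int_{\rm M}\dot{\bar\psi}\,\dot u\,d\tau,\qquad
\beta(\psi,u)=-i\int_{\rm M}q\,\bar\psi\,\dot u\,d\tau .
\]
The first form is positive definite. The second is Hermitian, because the boundary terms of an integration by parts cancel by (\ref{cons}). A solution $u$ of the homogeneous problem at $f=iE$ satisfies
\begin{equation}\label{weak}
\langle\psi,u\rangle=E\,\beta(\psi,u)\quad\text{for all }\psi .
\end{equation}
Solutions with different $E$ are thus orthogonal.

We must check that the order of the zero of $\det\Omega$ at $f_0=iE$ equals the dimension of the kernel of $\Omega(f_0)$. This holds if the derivative $\Omega'(f_0)$ induces an invertible map from the kernel to the cokernel. Otherwise there are vectors $\mathbf c_0\ne0$ and $\mathbf c_1$ with
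\[
\Omega\mathbf c_0=0,\qquad \Omega\mathbf c_1+\Omega'\mathbf c_0=0 .
\]
Consider $u=\mathbf v^{\rm T}[\mathbf c_0+(f-f_0)\mathbf c_1]$. It solves the homogeneous equation on the edges and has $J$ conserved for all $f$. Its jumps at the cuts are of order $(f-f_0)^2$. So in the expansion $u=u_0+(f-f_0)u_1+\cdots$, both $u_0$ and $u_1$ obey the vertex conditions, and
\[
-\ddot u_1+f_0q\dot u_1=-q\dot u_0 .
\]
Multiply by $\bar u_0$ and integrate. The left side gives $\langle u_0,u_1\rangle-E\beta(u_0,u_1)$, which vanishes by the complex conjugate of (\ref{weak}). Hence $\beta(u_0,u_0)=0$. Then (\ref{weak}) gives $u_0=0$, a contradiction.

We may therefore choose modes $u_n$, one for each factor in (\ref{product}), with
\[
\langle u_m,u_n\rangle=\delta_{mn},\qquad \beta(u_n,u_n)=1/E_n .
\]

(2) We expand the modes on cycles. A nonnegative conserved flow is a positive combination of directed cycles: one subtracts cycles until nothing is left. So
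\[
q_a=\sum_{C\ni a}q_C,\qquad q_C>0 .
\]
On each $C$ use the coordinate $d\sigma=q\,d\tau$, which has period $\Lambda_C$. The Fourier coefficients of $du_n/d\sigma$ are
\[
\alpha_{nCk}=\Lambda_C^{-1/2}\oint_Ce^{-2\pi ik\sigma/\Lambda_C}\,\dot u_n\,d\tau ,
\]
and $\alpha_{nC0}=0$. Parseval's identity gives
\begin{align}
\sum_{C,k}q_C|\alpha_{nCk}|^2&=\sum_Cq_C\oint_C\frac{|\dot u_n|^2}{q}\,d\tau\le1,\label{weights}\\
\frac1{E_n}=-i\sum_Cq_C\oint_C\bar u_n\,du_n&=\sum_{C}\sum_{k\ne0}q_C|\alpha_{nCk}|^2\,\frac{\Lambda_C}{2\pi k}.\nonumber
\end{align}
Drop the terms with $k<0$ from the second line. Since the weights (\ref{weights}) sum to at most 1, convexity gives
\begin{equation}\label{jensen}
\frac1{E_n^p}\le\sum_C\sum_{k>0}q_C|\alpha_{nCk}|^2\left(\frac{\Lambda_C}{2\pi k}\right)^p .
\end{equation}

(3) We sum over $n$. The functions $\dot u_n$ are orthonormal in $L^2({\rm M},d\tau)$. By Bessel's inequality,
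\[
\sum_n|\alpha_{nCk}|^2\le\frac{T_C}{\Lambda_C},\qquad T_C=\sum_{a\in C}T_a .
\]
Inserting this in (\ref{jensen}),
\[
\sum_n\frac1{E_n^p}\le\frac{\zeta(p)}{(2\pi)^p}\sum_Cq_CT_C\Lambda_C^{p-1}.
\]
Since $\sum_Cq_CT_C=\Lambda$, this proves (\ref{sumrule}). The Fourier expansion in step (2) is the one Hurwitz used for the isoperimetric inequality \cite{Hurwitz}. The use of Bessel's inequality in step (3) follows Li and Yau \cite{LiYau}.

The lower bound in (\ref{first}) is the limit $p\to\infty$ of (\ref{sumrule}). For the upper bound, let $a$ be an edge with the largest $q_aT_a$, and put $E_0=2\pi/(q_aT_a)$. If $a$ is a self-loop, it lies in no spanning tree. Then $r_a$ is a factor of (\ref{tree}), and $U(iE_0)=0$.

Otherwise $a$ has a free end $v$. Suppose $U(iE)$ has no zero for $0\le E<E_0$. On this interval $\Delta$ is finite, Hermitian and nonsingular. It is positive definite at $E=0$, and hence throughout. But $\Delta_{vv}$ is a sum of terms
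\[
g_c=\frac{q_cE}{2}\cot\frac{q_cET_c}{2}\le\frac1{T_c},
\]
and the term $g_a$ tends to $-\infty$ as $E\to E_0$. This contradiction completes the proof of (C).

\section{VII. Weak fields}

We now apply these bounds to integrated diagrams. Consider a vacuum diagram with at least one charged line, all charged lines being massive. Let the propagators be raised to any powers $\nu_a>0$. Take a purely magnetic or purely electric field, so that the nonzero eigenvalues of the field matrix are a single pair $\pm f$. Up to a positive constant, the diagram per unit volume is
\begin{equation}\label{A}
\mathscr A(f)=\int d\mu(T)\,W(f,T),\qquad W=\frac{U(T,0)}{U(T,f)},
\end{equation}
where
\[
d\mu=\prod_adT_a\,T_a^{\nu_a-1}\ e^{-M}\,U(T,0)^{-D/2},\qquad M=\frac12\sum_am_a^2T_a .
\]

We assume that the zero-field integral $a_0=\int d\mu$ converges. This holds, for example, for every massive diagram without self-loops in $D=2$. It also holds for every massive three-edge-connected cubic diagram with $L\ge4$ in $D=4$, and for any massive diagram with all $\nu_a>D/2$. Define
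\[
\gamma=\sum_a\nu_a-\frac{DL}2,\qquad \kappa=\pi\min_{q_a\ne0}\frac{m_a^2}{|q_a|}.
\]
We will show that the coefficients of the asymptotic series $\mathscr A(B)\sim\sum_n(-1)^na_nB^{2n}$ are positive, with
\begin{equation}\label{growth}
\lim_{n\to\infty}\left[\frac{a_n}{(2n)!}\right]^{1/2n}=\frac1\kappa .
\end{equation}
We will also show that in an electric field
\begin{equation}\label{exponent}
\limsup_{E\to0^+}\ E\ln\big|{\rm Im}\,\mathscr A(iE)\big|=-\kappa .
\end{equation}
Neither limit depends on the topology or the number of loops.

First expand $W(iE,T)=\sum_nh_n(T)E^{2n}$. By (\ref{product}), all $h_n$ are positive and $h_n\ge E_1^{-2n}$. For an upper bound, compare
\[
\ln W(iE,T)=\sum_{j\ge1}\frac{E^{2j}}j\sum_n\frac1{E_n^{2j}}
\qquad\text{with}\qquad
\ln\frac{\pi y}{\sin\pi y}=\sum_{j\ge1}\frac{y^{2j}}j\,\zeta(2j).
\]
By (\ref{sumrule}), the second series at $y=E\Lambda/2\pi$ dominates the first term by term. The same is then true of their exponentials. Writing $\pi y/\sin\pi y=\sum_n\ell_ny^{2n}$, where $\ell_n=2(1-2^{1-2n})\zeta(2n)<2$, and using (\ref{first}), we find
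\begin{equation}\label{domination}
\left(\frac{\max_a|q_a|T_a}{2\pi}\right)^{2n}\le h_n\le\ell_n\left(\frac\Lambda{2\pi}\right)^{2n}\le\ell_n\left(\frac M\kappa\right)^{2n}.
\end{equation}
So the field dependence of the integrand of any diagram is dominated, order by order, by that of a single scalar loop with the same $\Lambda$.

For $z=f^2\ge0$, (\ref{product}) also shows that $|\partial_z^nW|\le n!\,h_n$. We may therefore differentiate (\ref{A}) under the integral, obtaining $a_n=\int d\mu\,h_n$, once these integrals are seen to be finite.

Put $T=t\hat T$ with $M(\hat T)=1$. Then $d\mu=d\hat\mu(\hat T)\,t^{\gamma-1}e^{-t}dt$. Convergence implies $\gamma>0$, and $\hat\mu$ has total mass $a_0/\Gamma(\gamma)$. The upper bound in (\ref{domination}) gives
\begin{equation}\label{upper}
a_n\le\ell_n\,\frac{\Gamma(2n+\gamma)}{\Gamma(\gamma)}\,\frac{a_0}{\kappa^{2n}} .
\end{equation}
This is an equality for a one-loop diagram with one species.

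For a lower bound, let edge 1 attain the minimum in $\kappa$. In any fixed units, restrict the integral to $T_1\ge1$ and $1\le T_a\le2$ for $a\ne1$. There $U(T,0)$ is at most a constant times $T_1$, and $h_n\ge(m_1^2T_1/2\kappa)^{2n}$. For all large $n$ this gives
\[
a_n\ge c\,\Gamma(2n+\nu_1-D/2)\,\kappa^{-2n},
\]
with $c>0$ independent of $n$. Together with (\ref{upper}), this proves (\ref{growth}).

Next we continue to electric fields. By (\ref{scaling}),
\begin{equation}\label{contour}
\mathscr A(f)=\int d\hat\mu(\hat T)\int_0^\infty dt\,t^{\gamma-1}e^{-t}\,W(tf,\hat T).
\end{equation}
For ${\rm Re}f\ge0$, rotate the contour to $\arg t=-\frac12\arg f$. On this ray $|\arg t|\le\pi/4$ and ${\rm Re}(tf)^2\ge0$, so $|W|\le1$ by (\ref{product}). Thus $\mathscr A$ is analytic for ${\rm Re}f>0$, continuous up to the imaginary axis, and bounded by $2^{\gamma/2}a_0$. Its boundary value defines $\mathscr A(iE)$.

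Let $E\le\kappa/2$ and $t_0=\kappa/E-1$. By (\ref{first}) and $\Lambda(\hat T)\le2\pi/\kappa$, we have $E_1(\hat T)\ge\kappa$. Wherever ${\rm Re}\,t^2\le t_0^2$, we then have $|1-t^2E^2/E_n^2|\ge1-t_0^2E^2/E_n^2>0$. With $y=Et_0/\kappa$, (\ref{domination}) gives in this region
\[
|W(iEt,\hat T)|\le W(iEt_0,\hat T)\le\frac{\pi y}{\sin\pi y}\le\frac1{1-y}=\frac\kappa E .
\]
We can therefore deform the ray $\arg t=-\pi/4$ into the real segment $[0,t_0]$, followed by the hyperbola
\[
t=\sqrt{t_0^2+\eta^2}-i\eta,\qquad \eta\ge0 .
\]
The segment contributes a real number. On the hyperbola, $|dt|\le\sqrt2\,d\eta$ and
\[
\max(t_0,\eta)\le{\rm Re}\,t\le|t|\le\sqrt3\max(t_0,\eta).
\]
So the integral of $|t^{\gamma-1}e^{-t}dt|$ along it is at most a constant times $t_0^\gamma e^{-t_0}$. Hence
\begin{equation}\label{Im}
\big|{\rm Im}\,\mathscr A(iE)\big|\le C_\gamma\,a_0\left(\frac\kappa E\right)^{\gamma+1}e^{-\kappa/E},\qquad E\le\kappa/2,
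\end{equation}
where $C_\gamma$ depends only on $\gamma$. A parallel magnetic field would multiply the integrand by a factor that is real on the segment and has modulus at most 1 on the whole contour. So (\ref{Im}) also holds uniformly in such a field.

Finally we show that the exponent cannot be improved for any diagram. We use the dispersion relation between the coefficients and the imaginary part, as in \cite{DunneSchubert}. As a function of $z=f^2$, $\mathscr A$ is bounded and analytic off the negative axis, and real on the positive axis. Apply Cauchy's formula to its $n$th derivative at $z>0$, with $n\ge1$, and let $z\to0$. The limit is justified by (\ref{Im}), and gives
\[
a_n=-\frac2\pi\int_0^\infty\frac{dE}{E^{2n+1}}\,{\rm Im}\,\mathscr A(iE).
\]
Suppose the left side of (\ref{exponent}) were less than $-\kappa$. Then $|{\rm Im}\,\mathscr A|\le Ce^{-\kappa'/E}$ for some $\kappa'>\kappa$ and all $E>0$. This would give $a_n\le(2C/\pi)\,\Gamma(2n)\,\kappa'^{-2n}$, contradicting (\ref{growth}). With (\ref{Im}), this proves (\ref{exponent}).

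\section{VIII. Summary}

The integrand of a scalar diagram in a constant field is found as follows.

(1) Pin the ends of the charged external lines, or one arbitrary vertex if there are none. Choose a spanning tree, direct it away from the root, and detach the chords at their heads.

(2) Calculate $s(\tau,\tau')$ from (\ref{s}). Each segment of the common path contributes $(e^{bl}-1)/b$, where $l$ is its length. This is multiplied by the amplification $e^{\int b}$ from the end of the segment to $\tau$.

(3) Form $\mathbf v$, $\mathbf w$ and $\Omega$ by taking the jumps (\ref{vwO}).

(4) Obtain $G$, $X_{\rm cl}$ and $U$ from (\ref{G}), (\ref{Xcl}) and (\ref{U}). Set $f=iF$ and insert them in (\ref{master}).

All these quantities have power series in $f$, so $F$ need not be invertible or diagonalizable. For a crossed field in Minkowski space $f^3=0$, and the series stop at second order.

The same Green function applies to lines of spin one half. The Dirac propagator in a constant field is a scalar kernel times a constant spin matrix, acted on by one covariant derivative \cite{Schwinger}. By (\ref{kernel}),
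\[
\left(\partial_y-\tfrac12by\right)K=-g^+(y-x)\,K ,
\]
so this derivative only inserts a linear function of the vertex positions. The numerator of any diagram of Yukawa theory, or of spinor QED in Feynman gauge, then follows from Wick's theorem with mean $X_{\rm cl}$ and contraction $G$.

\section{IX. Examples}

For the circle there is one chord, with both ends at $o$. We have
\[
\Omega=\frac{e^{bT}-1}b,\qquad U=\frac{\sinh(bT/2)}{b/2},
\]
and for $\tau\le\tau'$,
\[
G(\tau,\tau')=\frac{(e^{b\tau}-1)(e^{b(T-\tau')}-1)}{b\,(e^{bT}-1)} .
\]
This equals $\mathcal G(\tau-\tau')-\mathcal G(\tau)-\mathcal G(-\tau')+\mathcal G(0)$, where $\mathcal G$ is the periodic extension from $[0,T]$ of
\[
\mathcal G(\tau)=\frac{e^{b\tau}}{b\,(e^{bT}-1)}-\frac{\tau}{bT}.
\]
Up to conventions and an additive constant, $\mathcal G$ is the one-loop function of \cite{Shaisultanov,RSS}. An open line with pinned ends has the same $G$, as in \cite{Ahmad}.

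For the two-loop graph with three edges from $o$ to a second vertex, the charges are restricted only by $q_1+q_2+q_3=0$. Taking edge 3 as the tree,
\[
\Omega=\begin{pmatrix}R_1+R_3&R_3\\R_3&R_2+R_3\end{pmatrix},\qquad
U=r_1r_2\cosh\frac{b_3T_3}2+\text{cyclic}.
\]
This determinant is known from two-loop calculations \cite{RSS,MRS,MPRS}. Write $R_a(\tau)=(e^{b_a\tau}-1)/b_a$. For $\tau$ on edge 1 and $\tau'$ on edge 2, the Green function is
\[
G(\tau,\tau')=\frac{R_1(\tau)\,R_3\,e^{b_2(T_2-\tau')}R_2(\tau')}{R_1R_2+R_2R_3+R_3R_1}.
\]
For $\tau\le\tau'$ both on edge 1, it is
\[
G(\tau,\tau')=R_1(\tau)\left[1-\frac{(R_2+R_3)\,e^{b_1(T_1-\tau')}R_1(\tau')}{R_1R_2+R_2R_3+R_3R_1}\right].
\]
The other cases follow by permuting the edges and by reciprocity.

For the tetrahedron, let edges $1,2,3$ run from $o$ to vertices $1,2,3$. Let the chords $4,5,6$ run $1\to2$, $2\to3$, $3\to1$. The chord charges are arbitrary, and $q_1=q_4-q_6$, $q_2=q_5-q_4$, $q_3=q_6-q_5$. With $y_a=e^{b_aT_a}$,
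\[
\Omega=\begin{pmatrix}
R_4+y_4R_1+R_2&-R_2&-y_4R_1\\
-y_5R_2&R_5+y_5R_2+R_3&-R_3\\
-R_1&-y_6R_3&R_6+y_6R_3+R_1
\end{pmatrix}.
\]
This one matrix serves for all charge assignments and any number of neutral external lines.

As a last example, take any graph with all $q_a>0$ in a strong magnetic field. The dominant terms in (\ref{tree}) are the trees whose edges all point away from $o$:
\[
U\simeq\frac{e^{B\Lambda/2}}{B^L}\sum_{\mathcal T\ {\rm outward}}\ \prod_{a\notin\mathcal T}\frac1{q_a}.
\]
For unit charges the sum is the number of Euler circuits divided by $\prod_v(d_v-1)!$, where $d_v$ is the out-degree of $v$ \cite{BEST}. Such counts are familiar from diagrams in the lowest Landau level \cite{Wegner}. Thus $U$ interpolates between them and the Kirchhoff polynomial.

\section{X. Conclusions}

The circuit solution for worldline Green functions extends to any constant field and any conserved flow of charge. The conserved current is $\dot u-bu$, and in terms of it the field changes only Ohm's law. As at zero field, an $L$-loop graph requires the inversion of a single $L\times L$ matrix.

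The determinant is controlled on all graphs at once. It has no zeros off the electric axis, and among graphs with the same $\Lambda$ the circle maximizes every inverse power sum of the zeros. For a convergent scalar vacuum diagram, this fixes both the large-order behavior and the exponent of the imaginary part in terms of the smallest ratio $m^2/|q|$ among its lines.

The results of Section VII concern individual diagrams. We have not extended them to renormalized diagrams or to diagrams with spin, although the Green function and the bounds on the zeros apply to both. Nor do they say anything about the sum over loop orders, which is the subject of the conjectures in \cite{AAM,LR}. It would also be interesting to derive our $\Omega$ for planar graphs from the twisted period matrix of \cite{MRS}, as was done at zero field in \cite{Tourkine}.

\end{document}
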